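\documentclass[11pt]{amsart}
\usepackage{fullpage,hyperref,amssymb,amsmath,amsthm,enumitem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\tg}{\mathrm{tg}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ph}{\varphi}

\begin{document}
\title{Growth of mapping classes and isogeny of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

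\begin{abstract}
Let $X$ and $Y$ be finite complexes with $Y$ simply connected. The number of homotopy classes of $L$-Lipschitz maps $X\to Y$ grows at most polynomially in $L$. We show that its exponent, as a function of $X$, determines $Y$ up to \emph{isogeny}, that is, up to the existence of rational equivalences in both directions. This holds for a class of targets which includes all nontrivial wedges and most connected sums, and so for every $Y$ once a sphere has been added to it. For these spaces, counting Lipschitz maps recovers the whole rational homotopy type, and in general more. We deduce a negative answer to a question of Manin and Weinberger: neither growth nor torsion growth is a rational homotopy invariant, of the target or of the domain. Within our class of targets, their hypothesis of positive weights is necessary as well as sufficient. The exponents can even differ for targets which are equivalent at every prime.
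\end{abstract}
\maketitle

\section{Introduction}

Since Gromov's paper \cite{GrDil}, rational homotopy theory has been the main source of information about Lipschitz maps into simply connected spaces. Among the first things to estimate are two counting functions. Let $X$ and $Y$ be finite complexes with piecewise Riemannian metrics. The \emph{growth} $g_{[X,Y]}(L)$ is the number of classes in $[X,Y]$ with Lipschitz constant at most $L$. The \emph{torsion growth} $\tg_{[X,Y]}(L)$ is the largest size of a fiber of the rationalization map $[X,Y]\to[X,Y_{(0)}]$ which contains such a class. Manin and Weinberger proved the following, confirming a conjecture from \cite[Ch.~7]{GrMS}.

\begin{thm*}[Theorems 1.1--1.3 in \cite{MW}]
If $Y$ is simply connected, both functions are bounded by polynomials. If moreover $Y$ (resp.~$X$) has positive weights, their asymptotics depend only on its rational homotopy type.
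\end{thm*}

They asked whether the second statement holds without positive weights. This is part of a larger question: how much of a space do its growth functions remember? We will see that the answer is already contained in the exponents
\[
\gamma(X,Y)=\limsup_{L\to\infty}\frac{\log g_{[X,Y]}(L)}{\log L},\qquad
\tau(X,Y)=\limsup_{L\to\infty}\frac{\log \tg_{[X,Y]}(L)}{\log L}.
\]

From now on, a \emph{space} is a simply connected finite complex. A \emph{rational equivalence} $Y\to Y'$ is a map between the complexes themselves which induces an isomorphism on rational homology. Call $Y$ and $Y'$ \emph{isogenous} if there are rational equivalences $Y\to Y'$ and $Y'\to Y$. For closed manifolds of the same dimension, this means that each maps to the other with nonzero degree. The argument of \cite[\S6]{MW} shows that isogenous spaces have the same growth and torsion growth, up to constants.

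Our main result is a converse. It concerns \emph{essentially free} spaces, defined in section 3 by the presence of a suitable free ideal in the homotopy Lie algebra. These include
\begin{itemize}
\item all wedges of two rationally nontrivial spaces;
\item all punctured manifolds $N_1\setminus(\text{open ball})$ and all connected sums $N_1\#N_2$, where the $N_i$ are simply connected closed manifolds whose rational cohomology rings need at least two generators.
\end{itemize}

\begin{thm}\label{thm:rigid}
Let $Y$ be an essentially free space and $Y'$ any space. Then $\gamma(X,Y)=\gamma(X,Y')$ for all spaces $X$ if and only if $Y$ and $Y'$ are isogenous. If $Y'$ is also essentially free, the same is true with $\tau$ in place of $\gamma$.
\end{thm}

\begin{cor}\label{cor:all}
Let $Y$ and $Y'$ be arbitrary spaces and let $r>\max(\dim Y,\dim Y',1)$. Then $Y$ and $Y'$ are isogenous if and only if $\gamma(X,Y\vee S^r)=\gamma(X,Y'\vee S^r)$ for all spaces $X$.
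\end{cor}

One can compare this to the theorem of Lov\'asz \cite{Lov} that a finite graph is determined by the numbers of homomorphisms into it. That proof uses inclusion--exclusion, which is not available when one knows only exponents.

Earlier work on Lipschitz maps runs in the other direction, from the homotopy type to the asymptotics. Manin showed that growth exponents need not be integers \cite{Zoo}, and that the least Lipschitz constant of a class is determined up to a constant factor by \emph{real} homotopy theory \cite{Plato}; see \cite{BM,BGM} for finer estimates. Theorem \ref{thm:rigid} shows that the count of classes remembers the minimal model over $\Q$. For instance, let $C_p=(S^2\vee S^2)\cup e^4$ have cup product form $x^2+py^2$, where $p$ is prime. The spaces $C_p\vee S^2$ all have the same real homotopy type, but no two have the same growth exponents.

\subsection{Rational invariance}

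Inside one rational homotopy type, the exponents also detect the direction in which rational equivalences can go.

\begin{thm}\label{thm:order}
Let $Y$ and $Y'$ be essentially free spaces of the same rational homotopy type. If there is a rational equivalence $Y\to Y'$, then the differences
\[
\gamma(X,Y)-\gamma(X,Y')\qquad\text{and}\qquad\tau(X,Y)-\tau(X,Y')
\]
are nonpositive for every $X$. If there is none, then both are unbounded above as $X$ varies.
\end{thm}

Recall that a space has \emph{positive weights} if its minimal model has a second grading which is positive on generators and preserved by the differential. Say that $\gamma$ is \emph{rationally invariant at $Y$} if $\gamma(X,Y)=\gamma(X,Y')$ for all $X$ and all spaces $Y'$ with $Y'_{(0)}\simeq Y_{(0)}$, and likewise for $\tau$.

\begin{thm}\label{thm:weights}
For an essentially free space $Y$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
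\item $Y$ has positive weights;
\item $\gamma$ is rationally invariant at $Y$;
\item $\tau$ is rationally invariant at $Y$.
\end{enumerate}
If they fail, the rational homotopy type of $Y$ contains infinitely many spaces, any two of which are distinguished both by $\gamma$ and by $\tau$. An arbitrary space $Y$ has positive weights if and only if $\gamma$, or equivalently $\tau$, is rationally invariant at $Y\vee S^r$, where $r>\max(\dim Y,1)$.
\end{thm}

This answers the question of \cite[\S1.1]{MW}. The complex $(S^3\vee\mathbb{C}\mathbf{P}^2)\cup e^{12}$ of Mimura and Toda \cite{MT} does not have positive weights, so its wedge with $S^{13}$ is an explicit counterexample. Invariance also fails in two further ways.

\begin{thm}\label{thm:further}
The following hold for $\gamma$, and also with $\tau$ in place of $\gamma$.
\begin{enumerate}[label=(\roman*)]
\item There is a space $Y$ such that $\gamma(X,Y)-\gamma(X',Y)$ is unbounded over all rational equivalences $X\to X'$.
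\item There are spaces $Y$ and $Y'$ with $Y_{(p)}\simeq Y'_{(p)}$ for every prime $p$, such that $\gamma(X,Y)-\gamma(X,Y')$ is unbounded as $X$ varies.
\end{enumerate}
\end{thm}

We do not know whether the extra sphere can always be omitted in Corollary \ref{cor:all} and Theorem \ref{thm:weights}. Our method uses long Whitehead products, so it does not apply directly to rationally elliptic targets, for example. We also do not treat nilpotent targets which are not simply connected.

\subsection{Structure of the paper}

Section 2 collects the estimates we need on Lipschitz maps. In section 3 we find a single class $w\in\pi_*(Y)$ such that any map which does not kill $w$ is injective on rational homotopy in a long range. It then suffices to decide from the exponents whether some map $Y\to Y'$ fails to kill $w$. We do this for torsion growth in section 4 and for growth in section 5. In both cases the domain has a parameter $n$, and one such map raises the exponent by $n-O(1)$. Section 6 assembles the proofs of the theorems.

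\section{Lipschitz maps and DGAs}

Maps and homotopies are based unless we say otherwise. For $\alpha\in[X,T]$, the \emph{size} $|\alpha|$ is the infimum of the Lipschitz constants of its representatives. Composing with a fixed map multiplies sizes by at most a constant, so the exponents are homotopy invariants of $X$ and $T$. We always take $L\geq1$, and $C$ denotes a constant which may change from line to line but does not depend on $L$. In homotopy groups,
\[
|\alpha+\beta|\leq C\max(|\alpha|,|\beta|)\qquad\text{and}\qquad|\lambda\alpha|\leq C|\lambda|\,|\alpha|\quad(\lambda\in\Z).
\]
A map \emph{kills} an element of a homotopy group if it sends it to an element of finite order.

By \cite[Prop.~1.4]{MW}, a rational equivalence $T\to T'$ induces a map $[X,T]\to[X,T']$ with fibers of bounded size. Hence
\begin{equation}\label{eq:mono}
\gamma(X,T)\leq\gamma(X,T')\qquad\text{and}\qquad\tau(X,T)\leq\tau(X,T').
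\end{equation}

\subsection{The shadowing principle}

Realize the space $T$ as a compact Riemannian manifold with boundary, with real minimal model $m_T:\M\to\Omega^*T$. The generators of degree $d$ form a space $V_d\cong\Hom(\pi_d(T),\R)$, on which we fix a norm. Let $\M(d)$ be the subalgebra generated in degrees at most $d$. For a finite simplicial complex $X$, give the simplexwise smooth forms $\Omega^*X$ the supremum norm, and for $\ph:\M\to\Omega^*X$ put
\[
\Dil\ph=\max_d\lVert\ph|_{V_d}\rVert^{1/d}.
\]
We use three results from \cite{Plato}.
\begin{enumerate}[label=(M\arabic*)]
\item \emph{Shadowing} (Theorem 4-1). If $\Dil\ph\leq L$ and $\ph$ is homotopic to $F^*m_T$ for a map $F:X\to T$, then the class of $F$ has size at most $CL$.
\item \emph{Coisoperimetry} (Lemma 2-2). An exact form $\beta\in\Omega^*X$ has a primitive of norm at most $C\lVert\beta\rVert$.
\item \emph{Polynomial homotopies} (Theorem A). There is $p=p(X,T)$ such that any two homotopic $L$-Lipschitz maps $X\to T$ are joined by a $CL^p$-Lipschitz free homotopy.
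\end{enumerate}
After increasing $p$, the homotopy in (M3) can be taken to be based. Indeed, a second application of (M3) fills the loop traced by the basepoint, and we push the loop across this filling.

We also use three standard facts of obstruction theory for DGAs; see \cite[Ch.~X]{GM} and \cite[\S2]{MW}. Here $B\subset X$ is a subcomplex.
\begin{enumerate}[label=(O\arabic*)]
\item If $H^j(X,B;\R)=0$ for $j\leq d$, then two homomorphisms $\M(d)\to\Omega^*X$ with homotopic restrictions to $B$ are homotopic.
\item Given $\ph:\M\to\Omega^*X$, any homotopy of its restriction to $B$ extends to a homotopy of $\ph$.
\item Suppose $X=B\cup e^N$, and let $\omega$ be a bump $N$-form of integral one in the cell. Let $\theta\in\pi_N(T)\otimes\R$ act on homomorphisms by adding $\langle u,\theta\rangle\omega$ to the image of each $u\in V_N$. This action is transitive on the homotopy classes with a given restriction to $B$. On pullbacks by maps, it is compatible with the action of $\pi_N(T)$ which alters a map on the cell.
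\end{enumerate}

\subsection{Counting lemmas}

\begin{lem}\label{lem:spheres}
Let $Z$ be a finite wedge of spheres of dimensions at least $2$, so that $[Z,T]$ is a finitely generated abelian group.
\begin{enumerate}[label=(\roman*)]
\item If $T_{(0)}\simeq T'_{(0)}$, then $\gamma(Z,T)=\gamma(Z,T')$.
\item If $f:T\to T'$ is injective but not surjective on $\pi_j\otimes\Q$, then $\gamma(S^j,T')\geq\gamma(S^j,T)+1$.
\item A nonzero polynomial map $P$ of degree at most $e$ on $[Z,T]\otimes\Q$ vanishes on at most $2e\,g_{[Z,T]}(CL)/L$ classes of size at most $L$. The constant $C$ does not depend on $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is essentially in \cite[\S5]{Plato}. Fix an equivalence $T_{(0)}\to T'_{(0)}$. There is an integer $a>0$ such that, for each $\alpha\in[Z,T]$, the class $a\alpha$ corresponds rationally to some $\alpha'\in[Z,T']$. An isomorphism of minimal models changes dilatations by a bounded factor. So $|\alpha|\leq L$ implies $|\alpha'|\leq CL$, by (M1). The assignment $\alpha\mapsto\alpha'$ has bounded fibers, and (i) follows by symmetry.

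For (ii), choose $v\in\pi_j(T')$ outside the rational span of the image, and count the classes $f_*\alpha+\lambda v$ with $|\alpha|\leq L$ and $1\leq\lambda\leq L$.

For (iii), fix elements of $[Z,T]$ forming a rational basis, and let $\mathcal B$ be the set of their integer combinations with coefficients in $[1,L]$. To each zero $t$ of size at most $L$ and each $u\in\mathcal B$, assign the pair $(t-u,u)$. Its first entry has size at most $CL$. For a fixed $t'$, the Schwartz--Zippel lemma shows that $P(t'+u)=0$ for at most a fraction $e/\lfloor L\rfloor$ of the $u\in\mathcal B$. Counting pairs gives the bound.
\end{proof}

\begin{lem}\label{lem:cell}
Fix $T$, an integer $N\geq2$ and a finite list of spaces. There is a number $\kappa$ with the following property. If $B$ is any finite wedge of copies of spaces from the list and $X=B\cup e^N$, then at most $C(X)L^\kappa$ classes in $[X,T]$ of size at most $L$ have a given restriction to $B$.
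\end{lem}

\begin{proof}
Let $F,F':X\to T$ be $2L$-Lipschitz maps with homotopic restrictions to $B$. Applying (M3) to each summand gives a $CL^p$-Lipschitz homotopy on $B$, where $p$ depends only on $T$ and the list. This homotopy and the two maps on the cell form a difference element in $\pi_N(T)$ of size at most $CL^p$. Given $F$, this element determines the class of $F'$. So $\kappa=p\gamma(S^N,T)+1$ works.
\end{proof}

\section{Essentially free spaces}

Write $\g=\g(Y)$ for the homotopy Lie algebra of $Y$. Thus $\g_j=\pi_{j+1}(Y)\otimes\Q$, and the bracket is the Whitehead product up to sign. We use the same signs for brackets of integral classes. All elements of Lie algebras are homogeneous and all ideals are graded.

\begin{defn}
The space $Y$ is \emph{essentially free} if $\g$ has a nonzero ideal $\f$ such that
\begin{enumerate}[label=(\alph*)]
\item $\f$ is a free graded Lie algebra;
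\item the centralizer of $\f$ in $\g$ is zero;
\item the centralizer in $\g$ of each nonzero element of $\f$ is finite-dimensional.
\end{enumerate}
\end{defn}

This depends only on the rational homotopy type. We will often use the fact that a subalgebra of a free graded Lie algebra is free, on any minimal set of generators \cite[\S21]{FHT}.

\begin{prop}\label{prop:examples}
The wedges, punctured manifolds and connected sums listed in the introduction are essentially free.
\end{prop}

\begin{proof}
In each case we find a free ideal $\f\neq\g$ with the following property. Put $U=U(\g/\f)$ and $M=\f/[\f,\f]$. Then, up to a nonnegative shift in degree, the $U$-module $M$ is a left ideal of $U$ which contains a non-zero-divisor.

For $Y=Y_1\vee Y_2$, the Lie algebra $\g$ is the free product of the $\g(Y_i)$. Let $\f$ be the kernel of the map to their direct product. It is free, since the homotopy fiber of $Y_1\vee Y_2\to Y_1\times Y_2$ is the join $\Omega Y_1*\Omega Y_2$, a suspension. Write $U_i=U\g(Y_i)$, with augmentation ideal $\bar U_i$. Then
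\[
M=\operatorname{Tor}_1^{U\g}(U,\Q)
=\ker\bigl((\bar U_1\otimes U_2)\oplus(U_1\otimes\bar U_2)\to U_1\otimes U_2\bigr)
\cong\bar U_1\otimes\bar U_2.
\]
Each $\g(Y_i)$ has a nonzero element $y_i$ of even degree, since otherwise $H^*(Y_i;\Q)$ would be a nontrivial polynomial ring. By the Poincar\'e--Birkhoff--Witt theorem, $y_1\otimes y_2$ is not a zero divisor.

For the manifolds we use two results of Halperin and Lemaire \cite[\S\S1, 3 and Thm.~5.1]{HL}. First, if $Y\to Y\cup e^j$ is surjective on rational homotopy, then its kernel $\f$ is free and $M$ is a free $U$-module on the attaching class. Second, this surjectivity holds for the top cell of $N_i$. This covers punctured manifolds. Attaching a disk along the neck of $N_1\#N_2$ gives $N_1\vee N_2$. By the second result, the image of $\g(N_1\#N_2)$ contains both $\g(N_i)$, which generate $\g(N_1\vee N_2)$. So the first result applies again.

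It remains to deduce (b) and (c). An element centralizing $\f$ annihilates $M$, so it lies in the center of $\f$. This center is zero because $\dim M\geq2$.

Next let $0\neq x\in\f$, and suppose that $[z,x]=0$ with $\deg z>2\deg x$. The leading term of $x$ in the lower central series of $\f$ is a nonzero tensor $\bar x\in M^{\otimes s}$. It is annihilated by the image $\bar z\in\g/\f$ of $z$. The part of $\bar z\cdot\bar x$ whose first factor has degree greater than $\deg x$ is $(\bar z\otimes1\otimes\cdots\otimes1)\bar x$. If $\bar z$ were nonzero, then by Poincar\'e--Birkhoff--Witt it would act injectively on elements of $U$ of degree less than $\deg z$, and this part would be nonzero. Hence $z\in\f$. If $z\neq0$, then $x$ and $z$ minimally generate a subalgebra of $\f$, so they do not commute. Thus $z=0$, proving (c).
\end{proof}

For the rest of this section $Y$ is essentially free. By (b), a nonzero ideal of $\g$ contains nonzero elements of $\f$ of arbitrarily high degree. By (c), it follows that two nonzero ideals never commute, so they have nonzero intersection.

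\subsection{Test elements}

A \emph{Lie polynomial} $c$ of degree $\delta$ is an integer combination of iterated brackets of graded variables, each of total degree $\delta$. Let $Z$ be the wedge with one sphere $S^{j+1}$ for each variable of degree $j$ which occurs; then $\dim Z\leq\delta+1$. We regard $c$ as an element of $\pi_{\delta+1}(Z)$. For any space $T$ it defines a polynomial map $t\mapsto c(t)$ from $[Z,T]\otimes\Q$ to $\g_\delta(T)$.

The next lemma adapts a standard use of Capelli polynomials in the theory of polynomial identities; compare \cite{Raz}.

\begin{lem}\label{lem:capelli}
If $\g_j\neq0$, there is a Lie polynomial which is not identically zero on $\g$ and whose values lie in every ideal $I$ with $I\cap\g_j\neq0$.
\end{lem}

\begin{proof}
By an \emph{operator} we mean a composition of maps $\ad a$ with $a\in\g$. Fix $0\neq u\in\g_j$. By (b), there are operators $D$ with $D\g_j\subset\f$ and $Du\neq0$. Choose one with $\dim D\g_j$ minimal. Suppose that $x\in D\g_j$ is linearly independent of $Du$. These two elements freely generate a subalgebra of $\f$, so $(\ad x)^2Du\neq0$, whereas $(\ad x)^2x=0$. Then $(\ad x)^2D$ contradicts minimality. Hence $D$ has rank one on $\g_j$.

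Since $u$ was arbitrary, the linear forms defined by operators of rank one span the dual of $\g_j$. So there are a basis $e_1,\dots,e_s$ of $\g_j$ and operators $D_1,\dots,D_s$ such that $D_ie_{i'}=0$ for $i\neq i'$ and $0\neq D_ie_i\in\f$. We choose operators $D'_2,\dots,D'_s$ in turn so that
\[
P(x_1,\dots,x_s)=[D_sx_s,D'_s[\cdots[D_2x_2,D'_2D_1x_1]\cdots]]
\]
is nonzero at $(e_1,\dots,e_s)$. At the $i$th step, (b) lets us raise the degree of the element constructed so far until, by (c), it does not commute with $D_ie_i$.

Now $P$ vanishes on all other orderings of the basis. So its alternation
\[
\sum_\sigma\sgn(\sigma)P(x_{\sigma(1)},\dots,x_{\sigma(s)})
\]
is nonzero. Replace each constant occurring in the operators by a new variable, to get a Lie polynomial $c$. It is multilinear and alternating in the $x_i$. Therefore any value of $c$ is a scalar multiple of a value in which the $x_i$ form a prescribed basis of $\g_j$. We can take this basis to contain an element of $I$.
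\end{proof}

Call $w\in\pi_*(Y)$ a \emph{$d$-test element} if its rational class is a nonzero element of $\f$, and every map $Y\to T$ which does not kill $w$ is injective on $\g_j$ for all $j\leq d$.

\begin{cor}\label{cor:test}
For every $d$ there are $d$-test elements of arbitrarily high degree.
\end{cor}

\begin{proof}
For $\g_j\neq0$, let $I_j$ be the intersection of all ideals which meet $\g_j$ nontrivially. It is nonzero by the lemma. So the intersection of the $I_j$ with $j\leq d$ is a nonzero ideal. Take nonzero elements of this ideal lying in $\f$ and clear denominators.
\end{proof}

\subsection{A definite polynomial}

Given a Lie polynomial $c$ of degree $\delta$ and variables $z,z'$ of degree $k$, put
\begin{gather*}
x(t;z)=[c(t),z],\qquad y(t;z)=[c(t),x(t;z)],\\
Q(t;z,z')=\bigl[x(t;z),\bigl[[x(t;z'),y(t;z')],y(t;z')\bigr]\bigr].
\end{gather*}
The polynomial $Q$ has degree $4k+6\delta$. It is linear in $z$ and homogeneous cubic in $z'$. Say that $(c,k)$ is \emph{definite} on a space $T$ if the following hold in $\g(T)$:
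\begin{enumerate}[label=(D\arabic*)]
\item if a finite sum $\sum_iQ(t_i;z_i,z_i)$ is zero, then each term is zero;
\item for each nonzero $z\in\g_k(T)$ there is $t$ with $Q(t;z,z)\neq0$.
\end{enumerate}

\begin{lem}\label{lem:definite}
There is a Lie polynomial $c$ such that $(c,k)$ is definite on $Y$ for all sufficiently large $k$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:capelli} in a degree where $\f$ is nonzero. This gives $c$ with all values in $\f$, and a point $t^0$ with $c(t^0)\neq0$. The values of $x$ lie in $E=\f_{k+\delta}$ and those of $y$ lie in $E'=\f_{k+2\delta}$.

Since $k+2\delta<2(k+\delta)$, the space $E\oplus E'$ freely generates a subalgebra of $\f$, which embeds in the tensor algebra on $E\oplus E'$. For $x\in E$ and $y\in E'$, the component of $[x,[[x,y],y]]$ in $E\otimes E\otimes E'\otimes E'$ is $x\otimes x\otimes y\otimes y$, whatever the parities. Contracting with inner products on $E$ and $E'$ gives a linear form $\nu$ such that
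\[
\nu\bigl([x,[[x,y],y]]\bigr)=\lVert x\rVert^2\lVert y\rVert^2.
\]
This proves (D1). For large $k$, condition (c) makes $\ad c(t^0)$ injective on $\g_k$ and $\g_{k+\delta}$. Then $x(t^0;z)$ and $y(t^0;z)$ are nonzero whenever $z$ is, which proves (D2).
\end{proof}

\section{Detecting maps by torsion growth}

The construction here elaborates the example of maps $S^3\times S^4\to S^4$ in \cite[\S3]{MW}. Fix a space $A$, a class $w\in\pi_*(A)$ and integers $j,b\geq2$. Let $A'=A\vee S^j$, and let $w'\in\pi_a(A')$ be the bracket of $w$ with the inclusion of $S^j$. Define
\[
B_n=A'\vee\bigvee_{i=1}^nS^b_i,\qquad W_n(A,w)=B_n\cup\bigcup_{i=1}^ne_i^{a+b},
\]
where the $i$th cell is attached along the bracket of $w'$ with the inclusion of $S^b_i$.

\begin{prop}\label{prop:torsion}
Let $T$ be any space.
\begin{enumerate}[label=(\roman*)]
\item If there are $f:A\to T$, $s\in\pi_j(T)$ and $u\in\pi_{b+1}(T)$ such that $[[f_*w,s],u]$ has infinite order, then $\tau(W_n(A,w),T)\geq n$.
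\item If every map $A\to T$ kills $w$, then $\tau(W_n(A,w),T)$ is bounded independently of $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $W_n=W_n(A,w)$. Let $F=(f',v_1,\dots,v_n):B_n\to T$ be a map which extends to $W_n$. The classes in $[W_n,T]$ restricting to $[F]$ form a torsor for the cokernel of the homomorphism
\[
\Delta_F:\pi_1(T^{A'},f')\times\pi_{b+1}(T)^n\to\pi_{a+b}(T)^n
\]
induced by the attaching maps. By the classical formula for Whitehead products \cite{Wh,BB}, its $i$th coordinate is
\begin{equation}\label{eq:delta}
(\xi,u_1,\dots,u_n)\longmapsto\pm[\xi_{w'},v_i]\pm[f'_*w',u_i].
\end{equation}
Here $\xi_{w'}\in\pi_{a+1}(T)$ is the restriction of $\xi$ along $w'$. Rationalizing $T$ rationalizes the fundamental groups of the mapping spaces \cite[Thm.~10.2 and its proof]{Sul}. So two of these classes agree in $[W_n,T_{(0)}]$ exactly when they differ by an element of $\tors\coker\Delta_F$.

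Let $\Pi=\pi_{a+b}(T)/\tors$. Let $J\subset\Pi^n$ be the image of $\Delta_F$, and $\bar J=\Pi^n\cap\Q J$ its saturation. Then
\begin{equation}\label{eq:index}
[\bar J:J]\leq\#\tors\coker\Delta_F\leq\bigl(\#\tors\pi_{a+b}(T)\bigr)^n\,[\bar J:J].
\end{equation}

For (i), let $\lambda$ be a positive integer, and compose the retraction $W_n\to A'$ collapsing the $S^b_i$ with $f'=f\vee\lambda s$. The resulting class has size at most $C\lambda$. By \eqref{eq:delta}, $J$ is the product of $n$ copies of $\lambda J_1$, where $J_1\subset\Pi$ is a nonzero subgroup independent of $\lambda$. So $[\bar J:J]\geq\lambda^n$, as required.

For (ii), fix $\alpha\in[W_n,T]$ of size at most $L$, and consider the classes $\alpha'$ which agree with it rationally. They have at most $C\,\tg_{[A',T]}(CL)$ different restrictions $F$ to $B_n$. It remains to bound $[\bar J:J]$ for each of these.

By hypothesis $f'_*w'$ has finite order. So by \eqref{eq:delta} the rank of $J$ is at most $r=\dim\pi_{a+1}(T)\otimes\Q$, which does not depend on $n$. For $n\geq r$, choose a set $I$ of $r$ indices such that the projection $\Pi^n\to\Pi^I$ is injective on $\Q J$. It maps $J$ onto the corresponding group $J_I$ for the subcomplex $W_r\subset W_n$ given by $I$, and it induces an injection $\bar J/J\to\bar J_I/J_I$. On this subcomplex $\alpha'$ agrees rationally with a class of size at most $CL$. By \eqref{eq:index},
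\[
[\bar J:J]\leq[\bar J_I:J_I]\leq\tg_{[W_r,T]}(CL).
\]
Therefore $\tau(W_n,T)\leq\tau(A',T)+\tau(W_r,T)$ for all $n\geq r$.
\end{proof}

\section{Detecting maps by growth}

To see the idea, consider the equation $\sum_{i=1}^n[z_i,z_i]=[z_0,w]$ for elements of odd degree in a free Lie algebra. If $w=0$, it forces $z_1=\cdots=z_n=0$. If $w\neq0$, it has the $n$-parameter family of solutions $z_i=\lambda_iw$, $z_0=(\sum\lambda_i^2)w$. As in \cite{CKMVW}, such an equation can be imposed by attaching one cell. For general targets we replace the square by $Q$. Since $Q$ has auxiliary variables $t$, we use many independent copies of them, so that solutions in which all the copies are degenerate are rare.

Fix a Lie polynomial $c\in\pi_{\delta+1}(Z)$, an integer
\[
k\geq k_0:=4+2\delta(\delta+1),
\]
a space $A$ and a class $w\in\pi_{k+1}(A)$. Put $N=4k+6\delta+2$ and
\[
B=A\vee\bigvee_{h=1}^\ell Z_h\vee\bigvee_{i=0}^nS_i^{k+1},\qquad X_{\ell,n}(A,w)=B\cup_\Phi e^N.
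\]
Here the $Z_h$ are copies of $Z$. Writing $t_h$ and $z_i$ for the inclusions of $Z_h$ and $S_i^{k+1}$, the attaching class is
\[
\Phi=\sum_{h=1}^\ell\Bigl(\sum_{i=1}^nQ(t_h;z_i,z_i)-Q(t_h;z_0,w)\Bigr).
\]
When a map $B\to T$ is given, we also write $t_h$ and $z_i$ for its restrictions.

\begin{prop}\label{prop:upper}
Suppose that $(c,k)$ is definite on $T$ and that every map $A\to T$ kills $w$. There is a number $\kappa$, independent of $\ell$ and $n$, such that
\[
\gamma(X_{\ell,n}(A,w),T)\leq\ell\gamma(Z,T)+\kappa
\qquad\text{whenever }\ell\geq n\bigl(\gamma(S^{k+1},T)+1\bigr).
\]
\end{prop}

\begin{proof}
A class of size at most $L$ gives a tuple $(t_1,\dots,t_\ell,z_1,\dots,z_n)$ of classes of size at most $CL$. Each tuple comes from at most $CL^\kappa$ classes, with $\kappa$ independent of $\ell$ and $n$. This follows from Lemma \ref{lem:cell} and the polynomial growth of $[A\vee S_0^{k+1},T]$.

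Since $w$ is killed, (D1) shows that $Q(t_h;z_i,z_i)=0$ rationally for all $h$ and all $i\geq1$. Write $G=g_{[Z,T]}$. There are at most $C\,G(CL)^\ell$ tuples in which every $z_i$ has finite order. If some $z_i$ has infinite order, then by (D2) every $t_h$ is a zero of the nonzero polynomial map $Q({-};z_i,z_i)$. By Lemma \ref{lem:spheres}(iii), the number of such tuples is at most
\[
CL^{n(\gamma(S^{k+1},T)+1)}\bigl(G(CL)/L\bigr)^\ell\leq C\,G(CL)^\ell.\qedhere
\]
\end{proof}

For the lower bound we must extend maps over the top cell with Lipschitz constant $O(L)$. The estimate (M3) is not enough, since any loss in the exponent would be multiplied by $\ell$. We use instead that $k$ is large compared to $\dim Z$.

\begin{lem}\label{lem:extend}
Fix a space $T$, a map $f:A\to T$ and a class $v\in\pi_{k+1}(T)$. Consider a map $B\to T$ which equals $f$ on $A$, such that $|t_h|\leq L$ for all $h$, and $z_i=\mu_iv$ with $\mu_i\in\Z$ and $|\mu_i|\leq nL^4$ for $0\leq i\leq n$. If this map sends $\Phi$ to zero, then its class has an extension to $X_{\ell,n}(A,w)$ of size at most $CL$. The constant does not depend on the $t_h$ or the $\mu_i$.
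\end{lem}

\begin{proof}
\emph{A model for the domain.} Replacing $A$ by a mapping cylinder, assume that $w$ is the inclusion of a subcomplex $S_*^{k+1}$. Let $\hat B\subset B$ be the wedge of $S_*^{k+1}$, the $Z_h$ and the $S_i^{k+1}$. From now on $i$ runs through $\{0,\dots,n,*\}$, so that our map has $z_*=f_*w$.

Let $R$ be a wedge with one sphere for each of the classes $x(t_h;z_i)$ and $y(t_h;z_i)$ in $\pi_*(\hat B)$. Let $X_1$ be the mapping cylinder of the resulting map $R\to\hat B$; it has dimension $k+2\delta+2$. The formula for $\Phi$ defines a class in $\pi_{N-1}(R)$. Attach a cell along it to get $X_2=R\cup e^N$, and put
\[
\hat X=X_1\cup_RX_2,\qquad X=\hat X\cup_{S_*^{k+1}}A.
\]
Then $X\simeq X_{\ell,n}(A,w)$ relative to $B$, and the given map has some extension $F:X\to T$.

The retraction $\hat B\to\bigvee Z_h$ which collapses the $S_i^{k+1}$ is nullhomotopic on $R$. So it extends to a piecewise linear map $\rho:\hat X\to\bigvee Z_h$ which is constant on $X_2$. Fix $\rho$ and a triangulation of $X$ adapted to it. Represent $(t_1,\dots,t_\ell)$ by a simplexwise smooth $CL$-Lipschitz map $t$, and let
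\[
\ph_0=\rho^*t^*m_T:\M\to\Omega^*\hat X.
\]
This has dilatation at most $CL$. It vanishes in degrees greater than $\delta+1$, since $\dim Z\leq\delta+1$, and it vanishes on $X_2$ in all positive degrees. In particular $\lVert\ph_0(a)\rVert\leq CL^{\delta+1}$ for each fixed $a\in\M$.

\emph{An algebraic extension.} We construct $\ph:\M\to\Omega^*\hat X$ by induction on degree. On $\M(k)$, let $\ph=\ph_0$. Fix closed $(k+1)$-forms $\omega_i$ on $\hat X$ such that $\omega_i$ has integral one on $S_i^{k+1}$ and vanishes on the other $(k+1)$-spheres of $\hat B$. For $u\in V_{k+1}$ we have $\ph_0(du)=0$, so we may set
\[
\ph(u)=\sum_i\langle u,z_i\rangle\,\omega_i.
\]
Since $\dim\hat B=k+1$, this determines the restriction of $\ph$ to $\hat B$. That restriction is homotopic to the restriction of $F^*m_T$, because this is so on each wedge summand.

Suppose $\ph$ is defined on $\M(d-1)$, where $k+1<d<N$. By (O1) it is homotopic there to the restriction of $F^*m_T$ to $\hat X$. Hence $\ph(du)$ is exact for $u\in V_d$. For $u$ in a basis of $V_d$, let $\ph(u)$ be a primitive given by (M2). Send the generators of degree at least $N$ to zero.

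\emph{The estimate.} We claim that
\begin{equation}\label{eq:est}
\lVert\ph|_{V_d}\rVert\leq CL^{k_0(d-1)/k}\qquad\text{for all }d>k.
\end{equation}
In degree $k+1$ the norm is at most $CL^4$. Let $u\in V_d$ with $k+1<d\leq k+2\delta+1$. Since $k>2\delta$, each monomial of $du$ contains at most one generator of degree greater than $k$, and $\ph$ agrees with $\ph_0$ on the product of the other factors. So each of these $2\delta$ steps multiplies our bound by at most $CL^{\delta+1}$. Throughout this range the norm is therefore at most $CL^{k_0}$, which implies \eqref{eq:est}.

Now let $d\geq k+2\delta+2$. The form $\ph(du)$ vanishes on $X_1$ for dimension reasons. On $X_2$ all generators of degree at most $k$ are sent to zero. So only products of $s\geq2$ generators of degrees $d_1,\dots,d_s>k$ contribute, and for these
\[
\sum_{j=1}^s(d_j-1)=d+1-s\leq d-1.
\]
Thus \eqref{eq:est} follows by induction. Since $k\geq k_0$, we conclude that $\Dil\ph\leq CL$.

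\emph{A genuine extension.} The restriction of $\ph$ to $S_*^{k+1}$ does not depend on $L$, the $t_h$ or the $\mu_i$, and it is homotopic to the restriction of $f^*m_T$. By (O2) it extends over $A$ to a fixed homomorphism homotopic to $f^*m_T$. This extends $\ph$ to $X$, still with dilatation at most $CL$.

Now $\ph$ and $F^*m_T$ have homotopic restrictions to $B$. By (O3) they differ up to homotopy by some $\theta\in\pi_N(T)\otimes\R$. Altering $F$ on the top cell, we can move $\theta$ into a fixed bounded fundamental domain for the image of $\pi_N(T)$. Acting on $\ph$ by this $\theta$ keeps its dilatation at most $CL$. The lemma follows from (M1).
\end{proof}

\begin{prop}\label{prop:lower}
Let $T$ be any space. If some map $A\to T$ does not kill $w$, or if (D2) fails on $T$, then
\[
\gamma(X_{\ell,n}(A,w),T)\geq\ell\gamma(Z,T)+n.
\]
\end{prop}

\begin{proof}
Choose arbitrary classes $t_h$ of size at most $L$ and integers $\lambda_1,\dots,\lambda_n\in[1,L]$.

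In the first case, let $f$ be such a map and put $v=f_*w$. Take $z_i=\lambda_iv$ for $i\geq1$ and $z_0=(\sum\lambda_i^4)v$. In the second case, let $f$ be constant. There is a class $v$ of infinite order such that $Q(t;v,v)$ has finite order for every $t\in[Z,T]$. Replacing $v$ by a multiple makes all these values zero. Take $z_i=\lambda_iv$ for $i\geq1$ and $z_0=0$.

In both cases $\Phi$ maps to zero, and different choices give different classes on $B$. By Lemma \ref{lem:extend}, there are at least $g_{[Z,T]}(L)^\ell\lfloor L\rfloor^n$ classes of size at most $CL$.
\end{proof}

\begin{cor}\label{cor:detect}
Let $T$ and $T'$ be spaces such that $\gamma(Z,T)=\gamma(Z,T')$ and $\gamma(X,T)-\gamma(X,T')$ is bounded above as $X$ varies. Suppose that $k\geq k_0$ and $(c,k)$ is definite on $T'$. Then (D2) holds on $T$, and each nonzero element of $\g_k(T)$ has nonzero image under some map $T\to T'$.
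\end{cor}

\begin{proof}
If the first conclusion fails, let $A$ be a point and $w=0$. If the second fails, let $A=T$ and let $w$ be an integral multiple of an element killed by all maps $T\to T'$. In either case Proposition \ref{prop:lower} applies to $T$ and Proposition \ref{prop:upper} applies to $T'$. So for $X=X_{\ell,n}(A,w)$, with $\ell$ large compared to $n$, the difference of exponents is at least $n-\kappa$. This is unbounded, a contradiction.
\end{proof}

\section{Isogeny and rational invariance}

When comparing two spaces $Y$ and $Y'$, we fix $d$ larger than both dimensions. By the rational Whitehead theorem, a map between them which is bijective on $\g_j$ for $j\leq d$ is a rational equivalence.

We first record what section 4 gives. Let $Y$ be essentially free and let $w$ be a $d$-test element. By condition (c), there are classes $s$ and $u$ of high degree such that $[[w,s],u]$ has infinite order. Choose $j$ and $b$ accordingly, so that $\tau(W_n(Y,w),Y)\geq n$. Proposition \ref{prop:torsion}(ii) then shows:
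\begin{equation}\label{eq:taudetect}
\text{if }\sup_X\bigl(\tau(X,Y)-\tau(X,Y')\bigr)<\infty,\text{ then some map }Y\to Y'\text{ is injective on }\g_{\leq d}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Isogenous spaces have the same exponents by \eqref{eq:mono}. Conversely, suppose that $\gamma(X,Y)=\gamma(X,Y')$ for all $X$. By Lemma \ref{lem:definite}, choose $c$ and $k_1\geq k_0$ such that $(c,k)$ is definite on $Y$ for all $k\geq k_1$.

We first show that the same is true on $Y'$. Apply Corollary \ref{cor:detect} with $T=Y'$ and $T'=Y$. It gives (D2) on $Y'$. It also shows that an element of $\g(Y')$ of degree at least $k_1$ is zero if all maps $Y'\to Y$ send it to zero. Now suppose that $\sum_iQ(t_i;z_i,z_i)=0$ in $\g(Y')$. By (D1) on $Y$, every map $Y'\to Y$ sends each term to zero. The terms have degree at least $k_1$, so they vanish. This is (D1) on $Y'$.

Take a $d$-test element $w$ of $Y$ of degree $k\geq k_1$. We can now apply Corollary \ref{cor:detect} with $T=Y$ and $T'=Y'$, obtaining a map $Y\to Y'$ which does not kill $w$. It is injective on $\g_j$ for $j\leq d$. By Lemma \ref{lem:spheres}(ii) and the equality of exponents for spheres, it is also surjective in these degrees. So it is a rational equivalence. In particular $Y'$ is essentially free, and exchanging the two spaces gives a rational equivalence $Y'\to Y$.

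Finally, suppose that both spaces are essentially free and have the same exponents $\tau$. By \eqref{eq:taudetect} there are maps in both directions which are injective on $\g_{\leq d}$. Comparing dimensions, both are rational equivalences.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
If $Y$ and $Y'$ are isogenous, then so are the two wedges, and \eqref{eq:mono} applies. For the converse we may assume that one of $Y$ and $Y'$ is rationally nontrivial, since otherwise constant maps are rational equivalences. Then the wedges are isogenous by Proposition \ref{prop:examples} and Theorem \ref{thm:rigid}. The composite $Y\to Y\vee S^r\to Y'\vee S^r\to Y'$ is an isomorphism on rational homology below degree $r$, hence a rational equivalence. The same holds in the other direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The first statement is \eqref{eq:mono}. For the second, note that $\g(Y)\cong\g(Y')$, so a map $Y\to Y'$ which is injective on $\g_{\leq d}$ is a rational equivalence. If the differences of $\tau$ are bounded above, \eqref{eq:taudetect} provides such a map. If the differences of $\gamma$ are bounded above, choose $c$ by applying Lemma \ref{lem:definite} to $Y'$. We have $\gamma(Z,Y)=\gamma(Z,Y')$ by Lemma \ref{lem:spheres}(i). Corollary \ref{cor:detect}, applied to a $d$-test element of high degree, again provides such a map.
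\end{proof}

To bring in positive weights we use the theorem of Body, Mimura, Shiga and Sullivan \cite{BMSS}; see also \cite{PW}, which repairs one step of its proof.

\begin{thm*}
A space has positive weights if and only if, for each prime $q$, it has a rational self-equivalence which induces zero on reduced homology mod $q$. In that case it is isogenous to every space of the same rational homotopy type.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
By this theorem and \eqref{eq:mono}, positive weights imply rational invariance of both exponents, at any space. Now suppose that $Y$ is essentially free and does not have positive weights.

We can write $Y_{(0)}$ as an increasing union of spaces $Y=Y_0\subset Y_1\subset\cdots$ in which all inclusions are rational equivalences. Each step performs one of two operations. To divide a homotopy class by $a$, attach along it the mapping cylinder of a degree $a$ self-map of a sphere. To make a class of finite order $a$ trivial, extend it over a mod $a$ Moore space and attach the cone on that space. Neither operation changes rational homology. We arrange the countably many operations so that every class is eventually treated, and then the union has uniquely divisible homotopy groups.

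Fix $i$. Since $Y_i$ does not have positive weights, there is a prime $q$ such that no rational self-equivalence of $Y_i$ is zero on reduced homology mod $q$. But $\tilde H_*(Y_{(0)};\Z/q)=0$, so the inclusion $Y_i\to Y_j$ is zero on reduced homology mod $q$ for all large $j$. For such $j$ there can be no rational equivalence $Y_j\to Y_i$. After passing to a subsequence starting with $Y_0$, this holds for all $j>i$. By Theorem \ref{thm:order}, both exponents distinguish any two of these spaces.

For the last statement, the homological criterion shows that $Y$ has positive weights if and only if $Y\vee S^r$ does. In one direction, take the wedge with a map of degree $q$ on $S^r$. In the other, restrict and retract as in the proof of Corollary \ref{cor:all}. If $Y$ does not have positive weights, it is rationally nontrivial, so $Y\vee S^r$ is essentially free and the case just proved applies.
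\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:further}]
(i) The previous proof gives essentially free spaces with a rational equivalence $\psi:Y\to Y'$ and none in the other direction. Let $w$ be a $d$-test element of $Y$ of high degree. Then $\psi_*w$ is a $d$-test element of $Y'$, so every map $Y'\to Y$ kills it. The identity of $Y$ does not kill $w$. The map $\psi$ induces rational equivalences
\[
X_{\ell,n}(Y,w)\to X_{\ell,n}(Y',\psi_*w)\qquad\text{and}\qquad W_n(Y,w)\to W_n(Y',\psi_*w).
\]
Now apply Propositions \ref{prop:torsion}, \ref{prop:upper} and \ref{prop:lower} with target $Y$.

(ii) By Theorem \ref{thm:order}, it is enough to find rationally nontrivial spaces $E_1$ and $E_2$ which are equivalent at every prime but admit no rational equivalence $E_1\to E_2$. We can then take $Y=E_1\vee S^r$ and $Y'=E_2\vee S^r$ for large $r$.

Costoya and Viruel \cite[\S2]{CV} associate to each finite connected graph with more than one vertex an elliptic minimal algebra. It has one closed generator of degree $40$ for each vertex. Its group of homotopy self-equivalences is the automorphism group of the graph, acting on these generators by permutation. Let $E$ be a space realizing the algebra of the path with three vertices. The self-equivalences of $E_{(0)}$ are then the identity and an involution $\sigma$. There are classes $v,v'\in\pi_{40}(E)$, exchanged rationally by $\sigma$, with linearly independent images in $\Lambda=H_{40}(E)/\tors$.

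Since $E$ is finite, we can choose distinct large primes $p$ and $q$ with two properties. First, $v$ and $v'$ remain independent in $\Lambda/p\Lambda$ and $\Lambda/q\Lambda$. Second, $\sigma$ comes from a self-equivalence of $E_{(q)}$ taking $v$ to $v'$. Using mapping cylinders as above, form $E_1$ from $E$ by dividing $v$ by $p$ and $v$ by $q$. Form $E_2$ by dividing $v$ by $p$ and $v'$ by $q$.

At a prime other than $q$, the second cylinder has no effect, so $E_1$ and $E_2$ are equivalent. At $q$ the first cylinder has no effect, and $\sigma$ gives an equivalence. The integral lattices of the two spaces in $H_{40}(E;\Q)$ are
\[
\Lambda_1=\Lambda+\Z\,\frac vp+\Z\,\frac vq,\qquad
\Lambda_2=\Lambda+\Z\,\frac vp+\Z\,\frac{v'}q.
\]
A rational equivalence $E_1\to E_2$ would induce either the identity or $\sigma$ on $E_{(0)}$, and would take $\Lambda_1$ into $\Lambda_2$. The identity does not do so, because $v/q\notin\Lambda_2$. Neither does $\sigma$, because $v'/p\notin\Lambda_2$.
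\end{proof}

\end{document}
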